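\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vr}{\mathcal{V}_r}
\newcommand{\RT}{\mathcal{R}_T}
\newcommand{\Copt}{C_{\mathrm{opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[Optimal reduced bases for fractional diffusion]{The Optimal Convergence Rate of the Reduced Basis Method for Fractional Diffusion Operators}
\author{Claude}
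\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best accuracy of the reduced basis method for the powers $L^s$ of a discrete elliptic operator when one set of $r$ real shifts has to serve all exponents $s$. For condition number $\delta^{-1}$, the optimal relative error is $e^{-\Copt r}$, up to factors that are independent of $r$ and of the mesh. The rate $\Copt$ is given in closed form and behaves like $2\pi^2/\ln(\pi^4/\delta)$. Asymptotically, this is four times the rate of Danczul and Sch\"oberl and twice the best rate previously known for such shifts. We also give explicit shifts that achieve the rate $2\pi^2/\ln(256/\delta)$.
\end{abstract}

\maketitle

\section{Introduction}
The fractional power $L^s$ of a discretized elliptic operator is dense, and applying it through the eigensystem of $L$ is too expensive on fine meshes. Practical methods replace it by a few shifted problems $(I+t_j^2L)v_j=u$. If the exponent is itself an unknown, as in identification and control problems, one wants to solve these problems once and reuse the solutions for every $s$. We determine how many solves this requires.

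Danczul and Sch\"oberl \cite{DS} project $L$ onto the span of $u$ and $r$ such solutions and take the power of the resulting small matrix. Let $\delta<1$ be the ratio of the endpoints of an interval that contains the spectrum. For snapshots $t_j$ derived from the Zolotar\"ev points, their main theorem bounds the error by a multiple of $e^{-C^*(\delta)r}\|Lu\|$, where $C^*(\delta)\approx\pi^2/(2\ln(4/\delta))$. The scheme was later identified as a rational Krylov method \cite{DH}, and the same rate was shown to hold uniformly in $s$ \cite{DHS}. The poles designed for Cauchy--Stieltjes functions by Beckermann and Reichel \cite{BR} and by Massei and Robol \cite{MR} are also real and independent of $s$. They give the rate $C^*(\delta^{1/2})\approx\pi^2/\ln(16/\delta)$, which is the best we know of for this problem. Root-exponential bounds are available for sinc quadrature \cite{BP} and, up to Lebesgue constants, for greedily selected common poles \cite{LL}.

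Faster convergence is known under weaker requirements. If the poles may depend on $s$, the rate is $2C^*(\delta^{1/2})\approx2\pi^2/\ln(16/\delta)$, see \cite{Gonchar78,BBL}. The second contour method of Hale, Higham, and Trefethen \cite{HHT} has an error of order $e^{-2\pi^2N/(\ln(1/\delta)+6)}$ with shifts that do not depend on $s$. These shifts are complex, and the $N$ solves account for $2N$ poles.

In this article, we show that common real snapshots almost reach the rate of the $s$-dependent poles, and we identify the exact loss. Theorem \ref{Th:Explicit} provides explicit snapshots with the rate $C^*(\delta^{1/4})\geq2\pi^2/\ln(256/\delta)$. Our main result, Theorem \ref{Th:Core}, shows that the optimal error is $e^{-\Copt r}$ up to constant factors, where
\[
\Copt=\frac{2\pi^2}{\ln(\pi^4/\delta)+\OO(\sqrt\delta)}\qquad\text{as }\delta\to0.
\]
Both results cover all $s\in[-1,1]$ and bound the error relative to $\|L^su\|$, so that no additional regularity of $u$ is needed.

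The gain comes from continuing $x^s$ across its branch cut, where only its phase changes. This continuation, combined with a root transformation, is also the idea behind \cite{HHT}. Our lower bound adapts Gonchar's potential-theoretic argument for Zolotar\"ev numbers \cite{Gonchar69}. The upper bound uses extremal functions of multiply connected domains in the spirit of Widom \cite{Widom}. Their periods are corrected by a rounding device taken from sigma-delta quantization \cite{DD}.

Section \ref{SecPrelim} fixes the notation. In Section \ref{SecOp}, we reduce the problem to scalar approximation and analyze the explicit snapshots. Section \ref{SecConv} contains the main theorem and its proof. The appendix evaluates the capacity that defines $\Copt$.

\section{Notation and Preliminaries}\label{SecPrelim}
\subsection{The reduced basis approach}
Let $V_h$ be a finite-dimensional real space with scalar products $\langle\cdot,\cdot\rangle_0$ and $\langle\cdot,\cdot\rangle_1$, and define $L$ by $\langle Lv,w\rangle_0=\langle v,w\rangle_1$. We fix
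\[
\sigma=[\lambda_L^2,\lambda_U^2]\subset(0,\infty),\qquad \delta=\lambda_L^2/\lambda_U^2<1,
\]
and call $L$ \emph{admissible} if its spectrum lies in $\sigma$. As in \cite{DS}, $\|u\|_2=\|Lu\|_0$.

A set $T=\{t_1,\dots,t_r\}$ of distinct positive numbers is a set of \emph{snapshots}. For $u\in V_h$ it defines the reduced space
\[
\Vr=\Span\{u,(I+t_1^2L)^{-1}u,\dots,(I+t_r^2L)^{-1}u\}.
\]
Let $\Pi_r$ be the $0$-orthogonal projection onto $\Vr$ and $L_r=\Pi_rL|_{\Vr}$. The reduced basis approximation of $L^su$ is $L_r^su$. In \cite{DS}, these two vectors are denoted by $\mathcal L_{H^s}u$ and $\mathcal L_{H^s_r}(u)$.

\subsection{Zolotar\"ev points}
Let $\mathcal K(k)$ be the complete elliptic integral of modulus $k$, let $k'=\sqrt{1-k^2}$, and set
\[
C^*(k)=\pi\frac{\mathcal K(k)}{\mathcal K(k')}\geq\frac{\pi^2}{2\ln(4/k)}.
\]
By Landen's transformation, $C^*(\delta)$ is the constant of \cite{DS}. The Zolotar\"ev points of an interval $[kb,b]$ are $w_j=b\dn\big(\frac{2j-1}{2r}\mathcal K(k'),k'\big)$, $j=1,\dots,r$. They are distinct and satisfy
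\begin{equation}\label{Zolotarev}
\max_{w\in[kb,b]}\prod_{j=1}^r\Big|\frac{w-w_j}{w+w_j}\Big|\leq2e^{-C^*(k)r},
\end{equation}
see \cite{BT,DS}.

\section{Approximation of the operators}\label{SecOp}
Let $\RT$ be the space of rational functions $p(x)/\prod_j(1+t_j^2x)$ with $\deg p\leq r$, and define
\[
\eps_s(T)=\min_{R\in\RT}\max_{x\in\sigma}|1-x^{-s}R(x)|.
\]
This quantity is smaller than one, continuous in $s$, and invariant under a simultaneous rescaling of $\sigma$ and $T$. It controls the error in both directions. The first half of the next lemma is a relative form of the usual quasi-optimality of rational Krylov methods \cite{BR,DH}.

\begin{Lemma}\label{Lm:Reduction}
Let $s\in[-1,1]$ and $\eps=\eps_s(T)$. For all admissible $L$ and all $u$,
\begin{equation}\label{Relative}
\|L_r^su-L^su\|_0\leq\frac{2\eps}{1-\eps}\|L^su\|_0.
\end{equation}
If $s\geq0$, the error is also at most $2\eps\|u\|_0^{1-s}\|u\|_2^s$. Conversely, there are an admissible $L$ and $u\neq0$ with $\min_{v\in\Vr}\|L^su-v\|_0=\eps\|L^su\|_0$.
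\end{Lemma}
\begin{proof}
The vector $v_j=(I+t_j^2L)^{-1}u\in\Vr$ satisfies $(I+t_j^2L_r)v_j=u$. By partial fractions, $R(L)u=R(L_r)u$ for all $R\in\RT$. The spectrum of $L_r$ lies in $\sigma$, so a minimizer $R^*$ yields
\[
\|L_r^su-L^su\|_0\leq\eps\big(\|L^su\|_0+\|L_r^su\|_0\big).
\]
The triangle inequality gives \eqref{Relative}. For $s\geq0$, H\"older's inequality and $\|L_ru\|_0\leq\|Lu\|_0$ bound both norms on the right by $\|u\|_0^{1-s}\|u\|_2^s$.

Let $e=1-x^{-s}R^*$. By the characterization of best uniform approximations \cite[Chapter 3]{Cheney}, there are finitely many $x_i\in\sigma$ with $|e(x_i)|=\eps$ and weights $m_i>0$ of sum one such that $\sum_im_ie(x_i)x_i^{-s}R(x_i)=0$ for all $R\in\RT$. Take $L=\operatorname{diag}(x_i)$ and $u=(\sqrt{m_i}x_i^{-s})_i$. Then $\|L^su\|_0=1$, and $L^su-R^*(L)u$ is orthogonal to $\Vr$ and has norm $\eps$.
\end{proof}

All our approximants are built from the kernel
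\[
g_s(z,\zeta)=\frac{e^{s\zeta}}{1-e^{\zeta-z}}.
\]
As a function of $x=e^z$, it equals $e^{s\zeta}x/(x-e^\zeta)$. As a function of $\zeta$, it has the residue $-e^{s(z+2\pi ik)}$ at $z+2\pi ik$.

\begin{Def}\label{Def:Explicit}
Let $w_1,\dots,w_r$ be the Zolotar\"ev points of $[\lambda_L^{1/2},\lambda_U^{1/2}]$. The \emph{fourth-root snapshots} $t_1,\dots,t_r$ are the solutions of
\begin{equation}\label{Snapshots}
\sum_{j=1}^r\arccot\frac{1-t_kw_j^2}{w_j\sqrt{2t_k}}=\Big(k-\frac12\Big)\pi,\qquad k=1,\dots,r,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$.
\end{Def}
The left-hand side increases from $0$ to $r\pi$ as $t_k$ runs through $(0,\infty)$. Each snapshot is therefore unique and can be computed by bisection.

\begin{Th}[Explicit snapshots]\label{Th:Explicit}
For all $\delta\in(0,1)$, $r\geq1$, and $s\in[-1,1]$, the fourth-root snapshots satisfy $\eps_s(T)\leq16e^{-C^*(\delta^{1/4})r}$. If $C^*(\delta^{1/4})r\geq4$, then
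\[
\|L_r^su-L^su\|_0\leq48\,e^{-C^*(\delta^{1/4})r}\|L^su\|_0\leq48\exp\Big(-\frac{2\pi^2r}{\ln(256/\delta)}\Big)\|L^su\|_0
\]
for all admissible $L$ and all $u$.
\end{Th}
\begin{proof}
Define
\[
G(z)=\prod_{j=1}^r\frac{e^{z/4}+w_j}{e^{z/4}-w_j},\qquad D(z)=\sum_{k=-2}^1G(z+2\pi ik).
\]
We have $G(z+4\pi i)=1/G(z)$. Moreover, $|G|=1$ on $\Im z=\pm2\pi$ and $|G|\leq1$ on $\Im z=\pm3\pi$. The function $D$ is rational of degree $r$ in $x=e^z$, with simple poles at $x=w_j^4$. For real $y$ and $A=G(y+i\pi)$,
\[
D(y+i\pi)=2\Re(A+A^{-1})=2(|A|+|A|^{-1})\cos(\arg A).
\]
If $e^y=t^{-2}$, then $-\arg A$ is the left-hand side of \eqref{Snapshots} at $t$. Hence the zeros of $D$ are exactly the points $x=-t_k^{-2}$.

Let $0<s<1$, let $b_j$ be the residue of $D$ at $z_j=4\ln w_j$, and set $N_s(z)=\sum_jb_jg_s(z,z_j)$. Then $N_s/D\in\RT$. For real $z\neq z_j$, the residue theorem for $D(\zeta)g_s(z,\zeta)$ in the strip $|\Im\zeta|<\pi$ gives
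\[
e^{sz}D(z)-N_s(z)=2\Re(I_1+I_3),\qquad
I_m=\frac{\sin\pi s}{\pi}\int_\R\frac{e^{sy}G(y+m\pi i)}{1+e^{y-z}}\,dy.
\]
With $G$ replaced by $1$, the last expression equals $e^{sz}$. Thus $|I_3|\leq e^{sz}$. In $I_1$, we shift the path by $2\pi i$. This crosses only the pole $y=z+i\pi$ and yields
\[
I_1=e^{2\pi is}I_3-2i\sin(\pi s)e^{s(z+i\pi)}G(z+2\pi i).
\]
Consequently, $|e^{sz}D-N_s|\leq4(|\cos\pi s|+\sin\pi s)e^{sz}\leq4\sqrt2\,e^{sz}$.

Put $Z=2e^{-C^*(\delta^{1/4})r}$. For $e^z\in\sigma$, the value $G(z)$ is real, and \eqref{Zolotarev} gives $|D|\geq|G+G^{-1}|-2\geq Z^{-1}-2$. If $Z<1/8$, we obtain $\eps_s(T)\leq4\sqrt2Z/(1-2Z)\leq8Z$. Otherwise this bound is trivial.

Replacing $x$ by $1/x$ and $w_j$ by $1/w_j$ changes $G$ and $D$ at most by a sign, so the same proof applies for $-1<s<0$. The exponents $0$ and $\pm1$ follow by continuity. Finally, $16e^{-4}<1/3$, and \eqref{Relative} gives the operator estimate.
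\end{proof}

\section{Convergence Analysis}\label{SecConv}
We now determine the best rate that any snapshots can achieve. Fix $\delta_0\in(0,1)$ and assume $\delta\leq\delta_0$. We write $a\preceq b$ if $a\leq Cb$ with a constant $C$ that depends on $\delta_0$ only. The same convention applies to $\OO(\cdot)$ and to generic positive constants $c$ and $C$.

\begin{Def}
With $F_\theta(x)={}_2F_1(\theta,1-\theta;1;x)$ and $\mu=\big(\frac{1-\sqrt\delta}{1+\sqrt\delta}\big)^2$, we set
\[
\gamma(\theta)=\frac{2\sin\pi\theta}{\pi}\,\frac{F_\theta(\mu)}{F_\theta(1-\mu)},\qquad\quad\frac1{\Copt}=\int_0^1\gamma(\theta)\,d\theta.
\]
\end{Def}

\begin{Th}[Optimal convergence of the reduced basis operator]\label{Th:Core}\leavevmode
\begin{enumerate}
\item[(i)] For every $r$ there is a set $T$ of $r$ snapshots, depending only on $\sigma$ and $r$, with $\eps_s(T)\preceq e^{-\Copt r}$ for all $s\in[-1,1]$. If $r\geq C\ln(1/\delta)$, then
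\[
\|L_r^su-L^su\|_0\preceq e^{-\Copt r}\|L^su\|_0
\]
for all $s\in[-1,1]$, all admissible $L$, and all $u$.
\item[(ii)] For every set of $r$ snapshots there are $s\in(0,1)$, an admissible $L$, and $u\neq0$ such that
\[
\min_{v\in\Vr}\|L^su-v\|_0\geq\tfrac12e^{-\Copt(r+1)}\|L^su\|_0.
\]
\item[(iii)] The rate satisfies $C^*(\delta^{1/4})\leq\Copt<2C^*(\delta^{1/2})$ and
\begin{equation}\label{RateBounds}
\ln\big(\pi(\delta^{-1/4}-\delta^{1/4})\big)\leq\frac{\pi^2}{2\Copt}\leq\ln\big(\pi(\delta^{-1/4}+\delta^{1/4})\big).
\end{equation}
\end{enumerate}
\end{Th}

Since $\Copt\preceq1$ by Lemmas \ref{Lm:h} and \ref{Lm:Capacity} below, the bounds in (i) and (ii) differ by a constant factor only. The proof occupies the rest of this section. After rescaling, we may assume $\sigma=[e^{-\ell},e^\ell]$, where $\ell=\frac12\ln(1/\delta)\geq\ell_0=\frac12\ln(1/\delta_0)$.

\subsection{A condenser with infinitely many plates}
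In the variable $z=y+i\eta=\ln x$, the interval $\sigma$ lifts to the slits
\[
S_k=[-\ell,\ell]+2\pi ik,\qquad S=\bigcup_{k\in\Z}S_k.
\]
We abbreviate $X=\max(|y|-\ell,0)$, $\Lambda=1+X+|\eta|$, and $\eta_k=(2k+1)\pi$.

Let $h$ be the bounded continuous function on $\C$ that is harmonic off $S$, equals $1$ on $S_0$, and vanishes on the other slits. It exists and is unique, since all points of $S$ are regular and the maximum principle for bounded functions ignores the point at infinity \cite{Ransford}. It is even in $y$ and in $\eta$. Put $h_k(z)=h(z-2\pi ik)$. We denote by $\fl_k(f)=\frac1{2\pi}\oint\partial_nf$ the outward flux of $f$ through a curve that encloses $S_k$ only, and set $c_k=\fl_k(h)$. Then $\fl_j(h_k)=c_{j-k}$ and $c_k=c_{-k}$.

\begin{Lemma}\label{Lm:h}\leavevmode
\begin{enumerate}
\item[(a)] $0\leq h\preceq(1+X)/((1+X)^2+\eta^2)$ and $\sum_kh_k=1$.
\item[(b)] $\int_I\partial_\eta h_1(y+i0)\,dy\geq c$ for each interval $I\subset S_0$ of length $\ell_0$.
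\item[(c)] $0<c_k\preceq\ell/k^2$ for $k\neq0$, and $\gamma:=-c_0=\sum_{k\neq0}c_k$ satisfies $\ell\preceq\gamma\preceq\ell$.
\item[(d)] $h\geq c$ within distance one of $S_0$, and $h(y+i\eta_k)\leq\frac12$ for all $k$. For each $Y>0$ there is $c_Y>0$, depending only on $Y$ and $\delta_0$, such that $h(y+i\pi)-h(y+i\eta_k)\geq c_Y$ for $X\leq Y$ and $k\geq1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For $A\geq1$, let $B=(A+X)/((A+X)^2+\eta^2)$. This function is harmonic for $|y|>\ell$, and $\ln B$ has Lipschitz constant $1/A$. For $\tau>0$, put $M=\sup h/(B+\tau)$. By the maximum principle in the two half-planes, it suffices to take the supremum over $|y|\leq\ell$.

Let $|y|\leq\ell$ and $|\eta|>3\pi$. The disc of radius $2\pi$ around $z$ avoids $S_0$. It contains, within distance $\pi+1$ of $z$, a segment of length $\min(1,\ell_0)$ on which $h=0$. Hence
\[
h(z)\leq(1-c)\max_{|\zeta-z|=2\pi}h(\zeta)\leq(1-c)e^{2\pi/A}M(B(z)+\tau).
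\]
Fix $A$ with $(1-c)e^{2\pi/A}<1$. Then $M$ is the supremum over $|y|\leq\ell$, $|\eta|\leq3\pi$, so that $M\preceq1$. Letting $\tau\to0$ proves the bound. It follows that $\sum_kh_k$ is bounded and converges locally uniformly, and uniqueness shows that it equals one.

(b) Compare $h_1$ with the harmonic measure of the top side of the rectangle $I\times(0,2\pi)$.

(c) Positivity holds because $h$ attains its minimum on $S_k$. For the upper bound, use (a) and interior gradient estimates on the curve at distance one from $S_k$. The identity for $\gamma$ follows from $\sum_kh_k=1$, and (b) gives $c_1\geq c\ell$.

(d) The bound $\frac12$ follows from $h(y+i\eta_k)=h(y-i\eta_k)$ and $\sum_kh_k=1$. For $k\geq1$, the function $h-h_{-k}$ vanishes on the line $\eta=-\pi k$. By the maximum principle, it is nonnegative above this line. Thus $h$ and $h-h_{-k}$ both dominate the harmonic measure of $S_0$ in $\{-\pi<\eta<2\pi\}\setminus S_0$. On $\{X\leq Y,\ -1\leq\eta\leq\pi\}$, this measure is bounded below uniformly in $\ell$, as one sees by shrinking $S_0$ to a nearby segment of length $2\ell_0$. Since $h_{-k}(y+i\pi)=h(y+i\eta_k)$, the claims follow.
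\end{proof}

\begin{Lemma}\label{Lm:Capacity}
For $0<\theta<1$ we have $-\sum_kc_ke^{2\pi ik\theta}=\gamma(\theta)$. In particular, $\gamma=1/\Copt$. Moreover, \eqref{RateBounds} holds, and the Fourier coefficients $d_k$ of $4\sin^2(\pi\theta)/\gamma(\theta)$ satisfy $\sum_k|d_k|\preceq1$.
\end{Lemma}
The proof is a computation with hypergeometric functions and is given in the appendix.

\subsection{The lower bound}
\begin{Th}\label{Th:Lower}
Every set $T$ of $r$ snapshots satisfies
\[
\sup_{0<s<1}\eps_s(T)\geq\big(1+e^{\Copt(r+1)}\big)^{-1}.
\]
\end{Th}
\begin{proof}
Denote the supremum by $\eps$. We may assume $\eps<1$. Let $m\geq2$, $\omega=e^{2\pi i/m}$, and $J=[e^{-\ell/m},e^{\ell/m}]$. We regard $H_m=\sum_kh_{mk}$ as a function of $w=e^{z/m}$. It is harmonic on the Riemann sphere off the segments $\omega^kJ$, equals $1$ on $J$, and vanishes on the other segments. Its $m$ rotations sum to one, so $H_m(\infty)=1/m$.

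For $1\leq k<m$, the Riesz measure of $H_m$ on $\omega^kJ$ is the rotation of a positive measure $\nu_k$ on $J$. Since the rotations of $H_m$ have constant sum, the Riesz measure on $J$ is $-\sum_k\nu_k$. Liouville's theorem now gives
\begin{equation}\label{Riesz}
H_m(w)-\frac1m=\sum_{k=1}^{m-1}\int_J\ln\frac{|w-\omega^k\xi|}{|w-\xi|}\,d\nu_k(\xi),\qquad w\in\C.
\end{equation}
The total mass of the $\nu_k$ is $\gamma_m=\sum_{m\nmid k}c_k$, which tends to $\gamma$ as $m\to\infty$.

For $0\leq j<m$, let $p_j/q\in\RT$ approximate $x^{j/m}$ with relative error at most $\eps$, where $q(x)=\prod_i(1+t_i^2x)$. The polynomial
\[
P(w)=\frac1m\sum_{j=0}^{m-1}w^{m-1-j}p_j(w^m)
\]
has degree less than $m(r+1)$. For $\xi\in J$,
\[
\frac{P(\omega^k\xi)}{(\omega^k\xi)^{m-1}q(\xi^m)}=\frac1m\sum_{j=0}^{m-1}\omega^{-jk}\,\frac{p_j(\xi^m)}{\xi^jq(\xi^m)}.
\]
The modulus of this expression is at least $1-\eps$ for $k=0$ and at most $\eps$ for $1\leq k<m$. We sum \eqref{Riesz} over the zeros of $P$ and use $H_m\geq0$ to obtain
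\[
-(r+1)\leq\sum_{k=1}^{m-1}\int_J\ln\frac{|P(\omega^k\xi)|}{|P(\xi)|}\,d\nu_k(\xi)\leq\gamma_m\ln\frac{\eps}{1-\eps}.
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{The upper bound}
We replace the function $G$ from Theorem \ref{Th:Explicit} by one that is large on $S_0$ and small on all other slits. The construction depends on a parameter $\rho\geq\rho_0$. The threshold $\rho_0$ depends only on $\delta_0$ and will be increased finitely many times. The first step is a potential with integer fluxes.

\begin{Lemma}\label{Lm:U}
There is an even real sequence with $\beta_0=\rho+\OO(1)$ and $\beta_k=-3\ln|k|+\OO(1)$ for $k\neq0$, such that all fluxes of $U=\sum_k\beta_kh_k$ are integers. Moreover,
\begin{equation}\label{U}
U=\rho h-3\ln\Lambda+\OO(1),\qquad n:=-\fl_0(U)=\rho\gamma+\OO(\ell).
\end{equation}
\end{Lemma}
\begin{proof}
Put $\beta^0_0=\rho$ and $\beta^0_k=-3\ln|k|$ for $k\neq0$. Starting from $\alpha_0=0$, we recursively choose an even sequence $\alpha_k\in[0,1)$ with
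\[
(c*\beta^0)_k+\alpha_{k+1}-2\alpha_k+\alpha_{k-1}\in\Z\qquad\text{for all }k.
\]
By Lemma \ref{Lm:Capacity}, $c*d$ has the symbol $-4\sin^2\pi\theta$ of the second difference, and $d*\alpha=\OO(1)$. For $\beta=\beta^0+d*\alpha$, the fluxes $\fl_k(U)=(c*\beta)_k$ are thus integers. The formula for $n$ follows from Lemma \ref{Lm:h}(c).

The weights $h_k(z)$ sum to one. By Lemma \ref{Lm:h}(a), they are $\OO(1/\Lambda)$ for $4\pi|k|\leq\Lambda$ and $\OO(\Lambda/k^2)$ for $|k|\geq\Lambda$. Hence $\sum_kh_k\,\big|\ln\frac{1+|k|}{\Lambda}\big|\preceq1$, which gives the formula for $U$.
\end{proof}

Because the fluxes are integers, there is a single-valued analytic function $\Psi$ on $\C\setminus S$ with $|\Psi|=e^U$ and $\Psi>0$ on $(\ell,\infty)$. It satisfies $\Psi(\bar z)=\overline{\Psi(z)}$. Since $U$ is constant on each slit, $\Psi$ extends continuously to either side of each slit. We define
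\[
G=\frac{\Psi}{1+e^{-2\beta_0}\Psi^2}.
\]

\begin{Lemma}\label{Lm:Poles}
The function $G$ extends meromorphically across $S_0$, and $|G|\geq e^U/2$. It has exactly $n$ poles $z_1,\dots,z_n$. They are simple and lie in $S_0$, and every subinterval of $S_0$ of length $\ell_0$ contains one of them.
\end{Lemma}
\begin{proof}
For large $\rho$ we have $\beta_0-\beta_k\geq\rho/2$ for all $k\neq0$, and hence $\beta_0-U\geq\rho h_1/2$. In particular, $|\Psi|<e^{\beta_0}$ off $S$. So $G$ has no poles there, and $|G|\geq|\Psi|/2$.

On the upper and lower side of $S_0$, we have $\Psi=e^{\beta_0\mp i\phi(y)}$ with $\phi(\ell)=0$ and $\phi'=\partial_\eta U(y+i0)\leq-\frac\rho2\partial_\eta h_1(y+i0)<0$. The flux condition gives $\phi(-\ell)=n\pi$. From both sides, $1/G$ has the boundary value $2e^{-\beta_0}\cos\phi$. It is therefore analytic across $S_0$, with $n$ simple zeros. By Lemma \ref{Lm:h}(b), $\phi$ varies by more than $\pi$ on each interval of length $\ell_0$ if $\rho$ is large.
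\end{proof}

We next remove the jumps of $G$ on the other slits by reflection. Let $\mathcal N_k$ be the set of points within distance one of $S_k$, let $\Gamma_k$ be its positively oriented boundary, and let $\Gamma=\bigcup_{k\neq0}\Gamma_k$. On $\mathcal N_k\setminus S_k$, $k\neq0$, put
\[
\widehat\Psi(\zeta)=e^{2\beta_k}\big/\,\overline{\Psi(\bar\zeta+4\pi ik)},\qquad\widehat G=\frac{\widehat\Psi}{1+e^{-2\beta_0}\widehat\Psi^2}.
\]
By \eqref{U}, $|\widehat\Psi|\preceq|k|^{-3}$, and hence $|\widehat G|\preceq|k|^{-3}$. The boundary values of $\widehat G$ on the two sides of $S_k$ are those of $G$, interchanged. Thus $\widetilde G=G+\widehat G$ is analytic inside $\Gamma_k$, and $|\widetilde G|\preceq|k|^{-3}$ on $S_k$. Outside these neighbourhoods we set $\widetilde G=G$.

For $\zeta\in\Gamma$, let $\xi(\zeta)$ be the pole $z_j$ nearest to $\Re\zeta$, taking the smaller one in case of a tie. Then $|\xi(\zeta)-\Re\zeta|\leq1+\ell_0$. With the residues $b_j$ of $G$ at $z_j$, we define
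\[
a_j=b_j-\frac1{2\pi i}\int_{\{\zeta\in\Gamma:\,\xi(\zeta)=z_j\}}\widehat G\,d\zeta,\qquad N_s(z)=\sum_{j=1}^na_jg_s(z,z_j),\qquad0\leq s\leq1.
\]
The $a_j$ are real by symmetry. The correction of $b_j$ serves to make the estimates below independent of the length of the slits.

The function $\widetilde G$ jumps by $\widehat G$ across $\Gamma$, and it decays like $|\zeta|^{-3}$. The residue theorem on large rectangles therefore gives $\sum_jb_j=\frac1{2\pi i}\int_\Gamma\widehat G\,d\zeta$, that is, $\sum_ja_j=0$. Applied to $\widetilde G(\zeta)g_s(z,\zeta)$, it yields
\begin{align}
N_s(z)&=\sum_{k\in\Z}e^{s(z+2\pi ik)}\widetilde G(z+2\pi ik)+J_s(z),\label{Representation}\\
J_s(z)&=\frac1{2\pi i}\int_\Gamma\widehat G(\zeta)\big(g_s(z,\zeta)-g_s(z,\xi(\zeta))\big)\,d\zeta,\notag
\end{align}
both for $z\in S_0\setminus\{z_1,\dots,z_n\}$ and for $\Im z=\pi$. In terms of $x=e^z$,
\begin{equation}\label{Degrees}
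N_s=\frac{x\,p_s(x)}{\prod_j(x-e^{z_j})},\qquad\deg p_s\leq n-1,\qquad\deg p_0\leq n-2,
\end{equation}
with real polynomials $p_s$. The last bound holds because $\sum_ja_j=0$.

\begin{Lemma}\label{Lm:Error}
For all $s\in[0,1]$ we have $|1-x^{-s}p_s/p_0|\preceq e^{-\rho}$ on $\sigma$. Moreover,
\begin{equation}\label{Line}
N_0(y+i\pi)=2\Re\sum_{k\geq0}\Psi(y+i\eta_k)+\OO(1),\qquad y\in\R.
\end{equation}
\end{Lemma}
\begin{proof}
For $\zeta\in\Gamma_k$, write $v=\Re(\zeta-z)$. We call $\zeta$ \emph{near} if $|v|\leq\ell_0+3$ and \emph{far} otherwise. The near part of $\Gamma_k$ has length $\OO(1)$. In both cases of \eqref{Representation}, $\zeta-z$ has distance at least one from $2\pi i\Z$.

Let $z\in S_0\setminus\{z_1,\dots,z_n\}$. We have
\[
g_s(z,\zeta)-e^{sz}g_0(z,\zeta)=e^{sz}\chi(\zeta-z),\qquad\chi(w)=\frac{e^{sw}-1}{1-e^w}.
\]
Since $|\chi|\leq1$ on $\R$, both $\chi(\zeta-z)$ and $\chi(\xi(\zeta)-z)$ are bounded for near $\zeta$. For far $\zeta$, the segment between these two arguments has length $\OO(|k|)$, and on it
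\[
|\chi'|\preceq se^{-s|v|}+(1-s)e^{-(1-s)|v|}+e^{-|v|}.
\]
The integral of the right-hand side over $\Gamma_k$ is $\OO(1)$, uniformly in $s$ and $\ell$. Therefore $|J_s-e^{sz}J_0|\preceq e^{sz}\sum_{k\neq0}|k|^{-2}$. The terms with $k=0$ in \eqref{Representation} cancel in $N_s-e^{sz}N_0$, and we conclude that
\begin{equation}\label{Numerator}
|N_s(z)-e^{sz}N_0(z)|\preceq e^{sz}.
\end{equation}

For far $\zeta$ we have $g_0(z,\zeta)-g_0(z,\xi(\zeta))=\OO(e^{-|v|})$. It follows that $J_0=\OO(1)$ on $\Im z=\pi$, and that $|J_0(z)|\preceq1+\max_j|z-z_j|^{-1}$ on $S_0$. By Lemmas \ref{Lm:h}(d) and \ref{Lm:Poles}, $|1/G|\preceq e^{-c\rho}$ on $\mathcal N_0$. Since $1/G$ vanishes at $z_j$, Cauchy's estimate gives $|z-z_j|^{-1}\preceq e^{-c\rho}|G(z)|$ on $S_0$. Thus $|N_0-G|\preceq1+e^{-c\rho}|G|$ on $S_0$. For large $\rho$, this implies $|N_0|\geq|G|/2\geq e^{\beta_0}/4$. Together with \eqref{Numerator}, this proves the first claim.

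On the lines $\eta=\eta_k$ we have $h\leq\frac12$. Hence $|G-\Psi|\preceq e^{-2\rho}|\Psi|^3\preceq\Lambda^{-9}$ there, and \eqref{Line} follows from \eqref{Representation}.
\end{proof}

It remains to show that the common denominator $p_0$ comes from real snapshots.

\begin{Lemma}\label{Lm:Zeros}
The polynomial $p_0$ has $n-2$ distinct negative zeros.
\end{Lemma}
\begin{proof}
\emph{Step 1: expansion in a half-plane.} For $y>\ell$, Poisson's formula gives $h=\Re H$ with
\[
H(z)=\frac1\pi\int_\R\frac{h(\ell+it)}{z-\ell-it}\,dt.
\]
By Lemma \ref{Lm:h}(a), $h(\ell+it)\preceq(1+t^2)^{-1}$ and $\int_\R h(\ell+it)\,dt=2\pi$. Hence, for $0\leq j\leq3$,
\begin{equation}\label{Expansion}
H^{(j)}(z)=\frac{(-1)^jj!}{X^{j+1}}\Big(\frac2{(1+i\eta/X)^{j+1}}+o(1)\Big)\qquad\text{as }X\to\infty,
\end{equation}
uniformly in $\eta$ and $\ell$. Write $\log\Psi=\rho H+B$, with the branch that is real on $(\ell,\infty)$. By \eqref{U}, $\Re B=-3\ln|z-\ell+1|+\OO(1)$, so that $B^{(j)}=\OO(X^{-j})$ for $1\leq j\leq3$.

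Let $\vartheta(y)=\arg\Psi(y+i\pi)$, where this branch is continued through the strip $0<\eta<2\pi$. Integrating $(\log\Psi)'$ from $y$ to $y+i\pi$ shows that, for $y>\ell$ and large $X$,
\begin{equation}\label{Phase}
|\vartheta(y)|\leq\pi\big(3\rho X^{-2}+CX^{-1}\big).
\end{equation}
Thus $\vartheta(+\infty)=0$. The symmetry of $U$ and $\phi(-\ell)=n\pi$ give $\vartheta(-y)=-n\pi-\vartheta(y)$. Consequently, there are points $y_1>\dots>y_{n-1}$ with $\vartheta(y_j)=-j\pi$.

We claim that $N_0(y_j+i\pi)$ has the sign $(-1)^j$. By \eqref{Degrees}, this proves the lemma. In view of \eqref{Line}, it suffices to show for $y=y_j$ that
\begin{equation}\label{Goal}
\Re\sum_{k\geq1}\frac{\Psi(y+i\eta_k)}{\Psi(y+i\pi)}\geq-\frac12\qquad\text{and}\qquad|\Psi(y+i\pi)|>C_0,
\end{equation}
where $C_0$ bounds the remainder in \eqref{Line}. By symmetry, we may assume $y\geq0$ and use only that $\vartheta(y)$ is a nonzero multiple of $\pi$. We first treat $X\geq Y$ for a sufficiently large $Y$, which depends only on $\delta_0$.

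\emph{Step 2: $X\geq Y$.} From \eqref{Phase} we get $\rho\geq X^2/4$. By \eqref{U} and \eqref{Expansion}, $|\Psi(y+i\pi)|\geq cX^{-3}e^{X/4}>C_0$.

If $\eta_k>X/4$, then \eqref{Expansion} gives $h(y+i\pi)-h(y+i\eta_k)\geq1/(10X)$. By \eqref{U}, these terms contribute at most
\[
Ce^{-\rho/(10X)}\sum_{\eta_k>X/4}(X/\eta_k)^3\preceq Xe^{-X/40}
\]
to the modulus of the sum in \eqref{Goal}.

The other terms need not be small, but the large ones have the right sign. Let $f(\eta)=\log\Psi(y+i\eta)$ and $a=\rho/X^3\geq1/(4X)$. Since $\rho\geq X^2/4$, the derivatives of $B$ can be absorbed in the $o(1)$ term of \eqref{Expansion}. For $|\eta|\leq X/4$ we have $\Re(1+i\eta/X)^{-3}\geq2/3$, and therefore
\[
\Re f''\leq-2a,\qquad|f'''|\leq13a/X.
\]
The function $\Re f$ is even and $\Im f$ is odd. Let $k\geq1$, $\eta_k\leq X/4$, and $Q=a(\eta_k^2-\pi^2)$. The first bound shows that the $k$th term in \eqref{Goal} has modulus at most $e^{-Q}$. As $\vartheta(y)\in\pi\Z$, its argument modulo $2\pi$ is
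\[
\Im f(\eta_k)-\frac{\eta_k}{\pi}\Im f(\pi).
\]
This is the error of quadratic interpolation of $\Im f$ at $0$ and $\pm\pi$, so its modulus is at most $3Q\eta_k/X$.

If the term has negative real part, it follows that $Q\geq X/(2\eta_k)$. We also have $Q\geq\frac89a\eta_k^2\geq2\eta_k^2/(9X)$. Together, these inequalities give $Q^3\geq X/18$. There are fewer than $X$ such terms, so the left-hand side of the first inequality in \eqref{Goal} is at least
\[
-Xe^{-(X/18)^{1/3}}-CXe^{-X/40}.
\]
This exceeds $-\frac12$ if $Y$ is large enough. We now fix $Y$.

\emph{Step 3: $X\leq Y$.} By Lemma \ref{Lm:h}(d) and \eqref{U}, the $k$th term in \eqref{Goal} is $\OO(k^{-3}e^{-c_Y\rho})$, and $|\Psi(y+i\pi)|\geq ce^{c_Y\rho}$. Hence \eqref{Goal} holds once $\rho_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Core}]
(i) Put $\rho=(r-C_1\ell)/\gamma$, where $C_1$ is the constant in the estimate for $n$ in \eqref{U}. Since $\ell\preceq\gamma$, we have $\rho\geq\Copt r-C$. If $\rho<\rho_0$, the bound for $\eps_s(T)$ holds for any $T$, because $\eps_s(T)<1$.

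Otherwise, the above construction applies and $n\leq r$. By Lemma \ref{Lm:Zeros}, $p_0$ is a multiple of $\prod_{j=1}^{n-2}(1+t_j^2x)$ with distinct $t_j>0$. We add two further snapshots $\tau$ and $1/\tau$ with a small $\tau>0$, and complete $T$ arbitrarily. For $s\in[0,1]$, the functions
\[
\frac{p_s(x)}{p_0(x)(1+\tau^2x)}\qquad\text{and}\qquad\frac{p_s(x)}{p_0(x)(x+\tau^2)}
\]
belong to $\RT$. By Lemma \ref{Lm:Error}, they approximate $x^s$ and $x^{s-1}$ with relative error $\OO(e^{-\rho}+\tau^2e^\ell)$. Choosing $\tau^2\leq e^{-\rho-\ell}$ gives $\eps_s(T)\preceq e^{-\Copt r}$ for all $s\in[-1,1]$. Since $\gamma\preceq\ell$, we have $\eps_s(T)\leq\frac12$ for $r\geq C\ln(1/\delta)$, and \eqref{Relative} gives the operator estimate.

(ii) Combine Theorem \ref{Th:Lower} with Lemma \ref{Lm:Reduction}, noting that $(1+e^t)^{-1}>\frac12e^{-t}$ for $t>0$.

(iii) The bounds \eqref{RateBounds} are part of Lemma \ref{Lm:Capacity}. Letting $r\to\infty$ in Theorems \ref{Th:Explicit} and \ref{Th:Lower} shows $C^*(\delta^{1/4})\leq\Copt$. Finally, $\gamma>\sum_{k\text{ odd}}c_k=\frac12\gamma(\frac12)$. Since $F_{1/2}(k^2)=\frac2\pi\mathcal K(k)$, Landen's transformation gives $\gamma(\frac12)=1/C^*(\delta^{1/2})$.
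\end{proof}

\begin{Rem}
By (iii), common snapshots never quite attain the rate of $s$-dependent poles, but the ratio of the two rates tends to one as $\delta\to0$. For $\delta=10^{-8}$, the rate is $0.25$ in \cite{DS}, $0.47$ in \cite{BR,MR}, $0.82$ in Theorem \ref{Th:Explicit}, $0.86$ in Theorem \ref{Th:Core}, and $0.93$ for $s$-dependent poles. Without any restriction on $r$, Lemma \ref{Lm:Reduction} and (i) give $\|L_r^su-L^su\|_0\preceq e^{-\Copt r}\|u\|_0^{1-s}\|u\|_2^s$ for $s\in[0,1]$.
\end{Rem}

\begin{Rem}
We have not computed the constant in (i), and the fourth-root snapshots are easier to use. By \eqref{RateBounds}, $\Copt-C^*(\delta^{1/4})\preceq\ell^{-2}$. They are therefore optimal up to a constant factor in the range $C\ln(1/\delta)\leq r\leq\ln^2(1/\delta)$. The lower bound applies to every way of extracting an approximation from $\Vr$. It does not cover snapshots that are adapted to $u$ or to the individual eigenvalues of $L$.
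\end{Rem}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{Lm:Capacity}]
\emph{The symbol.} Let $v_0=\sqrt\delta$. The map $v=\sqrt{(e^z-e^{-\ell})/(e^z-e^\ell)}$ takes $\{|\eta|<\pi\}\setminus S_0$ conformally onto $\{\Re v>0\}\setminus[v_0,1]$. The slit $S_0$ corresponds to the imaginary axis, and $\eta=\pi$ corresponds to the lower side of $[v_0,1]$. With principal branches, define
\[
\omega_\theta(v)=\frac1{v^2-1}\Big(\frac{v-v_0}{v-1}\Big)^{\theta-1}\Big(\frac{v+v_0}{v+1}\Big)^{-\theta}.
\]
Since $\omega_\theta(-v)=\omega_{1-\theta}(v)$, the closed form $\omega_\theta(v)\,dv+\omega_{1-\theta}(\bar v)\,d\bar v$ vanishes along the imaginary axis. It therefore has no period around $[v_0,1]$. Its primitive $W$ with $W(v_0)=0$ is bounded and harmonic. On the imaginary axis, $W$ has the constant value $W(0)=I_0:=\int_{-v_0}^{v_0}|\omega_\theta|\,dv$.

On the upper and lower side of $(v_0,1)$ we have
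\[
\omega_\theta(v)=e^{\mp i\pi\theta}|\omega_\theta(v)|,\qquad\omega_{1-\theta}(\bar v)=-e^{\mp i\pi\theta}|\omega_{1-\theta}(v)|.
\]
Hence $W$ extends harmonically to $\C\setminus S$ by the rule $W(z+2\pi i)=e^{2\pi i\theta}W(z)$. By uniqueness, $W=I_0\sum_ke^{2\pi ik\theta}h_k$. We compute the flux on the imaginary axis and contract the path onto $[v_0,1]$:
\[
-I_0\sum_kc_ke^{2\pi ik\theta}=-\frac1{\pi i}\int_{-i\infty}^{i\infty}\omega_\theta\,dv=\frac{2\sin\pi\theta}{\pi}I_1,\qquad I_1:=\int_{v_0}^1|\omega_\theta|\,dv.
\]
The substitution $\tau=\frac{2(v-v_0)}{(1-v_0)(v+1)}$ maps $-v_0,v_0,1$ to $-\tau_0,0,1$, where $\tau_0=(1-\mu)/\mu$. It turns $|\omega_\theta|\,dv$ into a constant multiple of $|\tau|^{\theta-1}(1-\tau)^{-\theta}(1+\tau/\tau_0)^{-\theta}d\tau$. Euler's integral and Pfaff's transformation \cite[Chapter 15]{DLMF} give
\[
\int_0^1\tau^{\theta-1}(1-\tau)^{-\theta}(1+b\tau)^{-\theta}d\tau=\frac{\pi(1+b)^{-\theta}}{\sin\pi\theta}F_\theta\Big(\frac b{1+b}\Big),\qquad b>0.
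\]
We use this with $b=1/\tau_0$ for $I_1$, and with $b=\tau_0$ for $I_0$ after replacing $\tau$ by $-\tau_0\tau$. The result is $I_1/I_0=F_\theta(\mu)/F_\theta(1-\mu)$, as claimed. Integration over $\theta$ gives $\gamma=1/\Copt$.

\emph{The coefficients $d_k$.} With $p=\theta(1-\theta)\leq\frac14$,
\[
F_\theta(x)=\sum_{m\geq0}\frac{x^m}{(m!)^2}\prod_{j=0}^{m-1}\big(j(j+1)+p\big).
\]
Termwise comparison shows that $1\leq F_\theta(x)\leq(1-x)^{-1/2}$ and $|\partial_\theta\ln F_\theta(x)|\leq1+1/p$ for $0\leq x<1$. Since $\mu\geq c$, the function
\[
\frac{4\sin^2\pi\theta}{\gamma(\theta)}=2\pi\sin(\pi\theta)\frac{F_\theta(1-\mu)}{F_\theta(\mu)}
\]
has derivative $\OO(1)$ on $(0,1)$, and it vanishes at both endpoints. Parseval's identity and the Cauchy--Schwarz inequality give $\sum_k|d_k|\preceq1$.

\emph{The bounds \eqref{RateBounds}.} We argue as for the generalized Gr\"otzsch function in \cite{AQVV}. Let
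\[
m(x)=\frac\pi{\sin\pi\theta}\frac{F_\theta(1-x)}{F_\theta(x)},\qquad A(\theta)=2\psi(1)-\psi(\theta)-\psi(1-\theta),
\]
where $\psi$ is the digamma function. Then $m(x)+\ln x\to A(\theta)$ as $x\to0$ \cite[(15.8.10)]{DLMF}. The Wronskian of the hypergeometric equation gives $m'(x)=-1/(x(1-x)F_\theta(x)^2)$. Thus $-1/(x(1-x))\leq m'(x)\leq-1/x$, and
\[
A(\theta)+\ln\frac{1-x}x\leq m(x)\leq A(\theta)+\ln\frac1x.
\]
Now $\pi^2\gamma(\theta)=2\sin^2(\pi\theta)\,m(1-\mu)$. Kummer's formula $\int_0^1\ln\Gamma(\theta)\sin(2\pi\theta)\,d\theta=(\ln2\pi-\psi(1))/(2\pi)$ and integration by parts yield $\int_0^12\sin^2(\pi\theta)A(\theta)\,d\theta=2\ln2\pi$. Since
\[
\frac\mu{1-\mu}=\Big(\frac{\delta^{-1/4}-\delta^{1/4}}2\Big)^2,\qquad\frac1{1-\mu}=\Big(\frac{\delta^{-1/4}+\delta^{1/4}}2\Big)^2,
\]
integration over $\theta$ proves \eqref{RateBounds}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AQVV} G. D. Anderson, S.-L. Qiu, M. K. Vamanamurthy, and M. Vuorinen, \emph{Generalized elliptic integrals and modular equations}, Pacific J. Math. 192 (2000), 1--37.
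\bibitem{BBL} B. Beckermann, J. Bisch, and R. Luce, \emph{On the rational approximation of Markov functions, with applications to the computation of Markov functions of Toeplitz matrices}, arXiv:2106.05098.
\bibitem{BR} B. Beckermann and L. Reichel, \emph{Error estimates and evaluation of matrix functions via the Faber transform}, SIAM J. Numer. Anal. 47 (2009), 3849--3883.
\bibitem{BT} B. Beckermann and A. Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. 38 (2017), 1227--1248.
\bibitem{BP} A. Bonito and J. E. Pasciak, \emph{Numerical approximation of fractional powers of elliptic operators}, Math. Comp. 84 (2015), 2083--2110.
\bibitem{Cheney} E. W. Cheney, \emph{Introduction to Approximation Theory}, McGraw-Hill, 1966.
\bibitem{DH} T. Danczul and C. Hofreither, \emph{On rational Krylov and reduced basis methods for fractional diffusion}, arXiv:2102.13540.
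\bibitem{DHS} T. Danczul, C. Hofreither, and J. Sch\"oberl, \emph{A unified rational Krylov method for elliptic and parabolic fractional diffusion problems}, arXiv:2103.13068.
\bibitem{DS} T. Danczul and J. Sch\"oberl, \emph{A reduced basis method for fractional diffusion operators I}, arXiv:1904.05599.
\bibitem{DD} I. Daubechies and R. DeVore, \emph{Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order}, Ann. of Math. 158 (2003), 679--710.
\bibitem{Gonchar69} A. A. Gonchar, \emph{Zolotarev problems connected with rational functions}, Math. USSR-Sb. 7 (1969), 623--635.
\bibitem{Gonchar78} A. A. Gonchar, \emph{On the speed of rational approximation of some analytic functions}, Math. USSR-Sb. 34 (1978), 131--145.
\bibitem{HHT} N. Hale, N. J. Higham, and L. N. Trefethen, \emph{Computing $A^\alpha$, $\log(A)$, and related matrix functions by contour integrals}, SIAM J. Numer. Anal. 46 (2008), 2505--2523.
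\bibitem{LL} A. Li and Y. Li, \emph{A new rational approximation algorithm via the empirical interpolation method}, arXiv:2406.19339.
\bibitem{MR} S. Massei and L. Robol, \emph{Rational Krylov for Stieltjes matrix functions: convergence and pole selection}, BIT 61 (2021), 237--273.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Widom} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969), 127--232.
\end{thebibliography}
\end{document}
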